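\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

\title{The higher spectrum of fully nonlinear elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a uniformly elliptic, positively homogeneous fully nonlinear operator, such as a Bellman or Isaacs operator, has discrete Dirichlet spectrum after the addition of almost any potential. Every eigenfunction then has an adjoint eigenfunction, and these give a solvability condition for the Dirichlet problem at resonance with any eigenvalue. The Pucci operators, with no potential, have discrete spectrum on almost every planar domain. On the other hand, the Weyl bound fails exponentially: on smooth domains of bounded diameter the Pucci operators can have $2^{c\Lambda^{n/2}}$ eigenfunctions with eigenvalue below $\Lambda$, and this persists under small perturbations of the potential.
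\end{abstract}

\section{Introduction}

Let $L$ be a linear uniformly elliptic operator with smooth coefficients in a smooth bounded domain $\Omega\subseteq\R^n$. Three facts organize the theory of the Dirichlet problem for $Lu=\lambda u+f$. The eigenvalues of $L$ form a discrete set. At an eigenvalue, solvability is decided by testing $f$ against eigenfunctions of the adjoint. And the number of eigenvalues below $\Lambda$ is $O(\Lambda^{n/2})$.

We ask what remains of these facts for the problem
\begin{equation}\label{eq:DP}
\left\{\begin{aligned}
&F(D^2u,Du,u,x)+V(x)u=\lambda u+f &&\mbox{in }\Omega,\\
&u=0&&\mbox{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $F$ is uniformly elliptic and positively homogeneous of degree one. An \emph{eigenpair} of $F+V$ is a pair $(\lambda,\varphi)$ such that $\varphi$ solves \eqref{eq:DP} with $f=0$ and $\max|\varphi|=1$. We write $N(F+V,\Omega;\Lambda)$ for the number of eigenpairs with $\lambda\le\Lambda$.

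The bottom of the spectrum is well understood. Beginning with Lions \cite{Lions}, it was shown that $F$ has two principal half-eigenvalues $\lambda_1^\pm(F,\Omega)$, with a positive and a negative eigenfunction, and that these are simple and isolated; see \cite{QS,A1} and the references there. Resonance at $\lambda_1^\pm$ was studied by Armstrong \cite{A2} and by Felmer, Quaas and Sirakov \cite{FQS}. For concave $F$, Armstrong found that the minimizing measures in a Donsker--Varadhan formula take the place of the adjoint eigenfunction at $\lambda_1^+$. For the range between the two half-eigenvalues, see the recent work of Pasinato and Sirakov \cite{PS}.

Much less is known higher up. The radial eigenvalues of radial operators have been described completely \cite{BEQ,EFQ,II}, and there are results on nodal eigenvalues in symmetric domains \cite{BLP}. In a general domain, \eqref{eq:DP} is solvable between the larger principal half-eigenvalue and the next eigenvalue \cite{A1}. We know of no earlier result, even for the Pucci operators, which prevents the rest of the spectrum from filling a half-line.

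\medskip

The spectrum of a Bellman operator can in fact contain an interval (Example~\ref{exam:interval}). Our first result says that such behavior is exceptional. Fix $V_0,\psi_1,\psi_2,\ldots\in C(\bar\Omega)$ such that $\sum_k\max|\psi_k|<\infty$ and the span of the $\psi_k$ is dense in $L^n(\Omega)$. Give $Q=(-1,1)^{\N}$ the product of the uniform probability measures, and set
\begin{equation}\label{eq:Vt}
V_t=V_0+\sum_{k\ge1}t_k\psi_k,\qquad t\in Q.
\end{equation}
The $\psi_k$ may be chosen so that $V_t-V_0$ is as small as we like in $C^\infty(\bar\Omega)$.

\begin{thm}\label{thm:discrete}
Let $\Omega\subseteq\R^n$ be a smooth bounded domain, and let $F$ satisfy (F1), (F2) and (F3) below. Then for almost every $t\in Q$,
\[
N(F+V_t,\Omega;\Lambda)<\infty\quad\mbox{for every }\Lambda\in\R,
\]
and no eigenfunction of $F+V_t$ vanishes on a set of positive measure.
\end{thm}

Neither concavity nor differentiability of $F$ is assumed. The next theorem provides adjoint eigenfunctions for the whole spectrum.

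\begin{thm}\label{thm:fredholm}
Let $\Omega$ and $F$ be as in Theorem~\ref{thm:discrete}. For almost every $t$, one can attach to each eigenpair $(\lambda_j,\varphi_j)$ of $F+V_t$ a sign $\iota_j=\pm1$ and a function $\varphi_j^*\in L^{n/(n-1)}(\Omega)$ with $\int_\Omega\varphi_j\varphi_j^*\,dx=1$, so that the following holds with $V=V_t$. Suppose that $\lambda\in\R$, $f\in C(\Omega)\cap L^n(\Omega)$, and
\[
a_j:=\int_\Omega f\varphi_j^*\,dx\neq0\quad\mbox{whenever }\lambda_j=\lambda.
\]
\begin{enumerate}
\item[(i)] The solutions of \eqref{eq:DP} form a compact subset of $C(\bar\Omega)$, of Leray--Schauder degree
\begin{equation}\label{eq:degree}
1-\sum_{\lambda_j<\lambda}\iota_j-\sum_{\lambda_j=\lambda,\ a_j>0}\iota_j .
\end{equation}
In particular, \eqref{eq:DP} is solvable if the total number of terms in the two sums is even.
\item[(ii)] If $\lambda_j=\lambda$, then for $\lambda'$ near $\lambda$ with $(\lambda-\lambda')a_j>0$ there is a solution $u_{\lambda'}$ of \eqref{eq:DP} with parameter $\lambda'$ such that $(\lambda-\lambda')u_{\lambda'}\to a_j\varphi_j$ uniformly as $\lambda'\to\lambda$. Every unbounded sequence of solutions with $\lambda'\to\lambda$ has a subsequence which behaves in this way for some $j$.
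\end{enumerate}
If $F$ is also concave, then $F(\cdot,x)$ is differentiable at $(D^2\varphi_j,D\varphi_j,\varphi_j)(x)$ for almost every $x$, and the linearization $L_j$ of $F$ about $\varphi_j$ satisfies
\begin{equation}\label{eq:adjoint}
\int_\Omega\varphi_j^*\,(L_j+V-\lambda_j)\psi\,dx=0\quad\mbox{for all }\psi\in C^2(\bar\Omega)\mbox{ vanishing on }\partial\Omega.
\end{equation}
\end{thm}

At the lowest eigenvalue, (i) is the sufficient condition of \cite[Theorem 1.2]{A2}; see Example~\ref{exam:first}. When the number \eqref{eq:degree} is zero, the theorem does not decide solvability.

\medskip

For the Pucci operators $\Pu^\pm$ in the plane we can dispense with the potential and vary the domain. Let $X_k$ be smooth vector fields on $\R^2$ whose span is dense in $C^2(\bar\Omega;\R^2)$, with $\sum_k\|DX_k\|_{L^\infty}<1$ and $\sum_k\|X_k\|_{C^m(\R^2)}<\infty$ for every $m$. Then $\Phi_t=\mathrm{id}+\sum_kt_kX_k$ is a diffeomorphism for each $t\in Q$.

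\begin{thm}\label{thm:domain}
Let $\Omega\subseteq\R^2$ be a smooth bounded domain. For almost every $t\in Q$ we have $N(\Pu^\pm,\Phi_t(\Omega);\Lambda)<\infty$ for every $\Lambda$, and the Hessian of every eigenfunction is invertible almost everywhere.
\end{thm}

The third linear fact does not survive. For the Laplacian, the number of eigenvalues below $\Lambda$ is at most $C_n|\Omega|\Lambda^{n/2}$ \cite{LY}. In contrast, we have the following.

\begin{thm}\label{thm:exp}
Let $n\ge2$, and let $F=F(D^2u)$ satisfy (F2), (F3) and $\lambda_1^+(F,B_1)\ne\lambda_1^-(F,B_1)$. There is $c>0$ such that for every sufficiently large $\Lambda$ there exist a smooth connected domain $\Omega\subseteq(-1,2)^n$ and $\eta>0$ for which
\[
N(F+V,\Omega;\Lambda)\ge2^{c\Lambda^{n/2}}\quad\mbox{for all }V\in C(\bar\Omega)\mbox{ with }|V|\le\eta.
\]
\end{thm}

This applies to the Pucci operators with any ellipticity constants $\gamma<\Gamma$, because $\lambda_1^+(\Pu^-)\le\gamma\lambda_1(-\Delta)<\Gamma\lambda_1(-\Delta)\le\lambda_1^-(\Pu^-)$. We count eigenfunctions, and do not claim that their eigenvalues are distinct. The bound holds on an open set of potentials, however, so it holds for potentials to which Theorem~\ref{thm:discrete} applies.

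\medskip

Theorems~\ref{thm:discrete} and~\ref{thm:domain} are in the spirit of Uhlenbeck's genericity theorems for linear operators \cite{Uh}. The closest nonlinear results are those of Dancer \cite{Da93} and Rynne \cite{Ry} on generic properties of the jumping problem $Lu=au^+-bu^-+\lambda u$, whose principal part is linear and self-adjoint. For the $p$-Laplacian, generic finiteness below a fixed level is proved in \cite{pLap} for $p$ close to $2$.

The usual transversality argument needs differentiability and unique continuation, and neither is available here. The function $F$ is only Lipschitz. Its linearizations have merely measurable leading coefficients, and for such operators in dimension $n\ge3$ both unique continuation \cite{Pl} and uniqueness for the Dirichlet problem \cite{Na} can fail. We therefore do not linearize. We add to the potential a finite rank linear function of the eigenfunction, and show that the eigenfunction is a Lipschitz function of the result. (The device resembles stabilization by finitely many nodal feedbacks, as in \cite{AT}.) The area formula then replaces Sard's theorem. Unique continuation is avoided by comparing only those eigenfunctions whose zero sets nearly coincide, and applying the strong maximum principle. The proof of Theorem~\ref{thm:exp} uses degree theory on domains with thin channels, an idea we take from Dancer \cite{Da88}, together with the failure of solvability between $\lambda_1^+$ and $\lambda_1^-$.

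We do not obtain an upper bound for $N$, nor the analogue of Theorem~\ref{thm:domain} for $n\ge3$, and we do not address the existence of a sign-changing eigenfunction in an arbitrary domain.

\medskip

Section~\ref{sec:prelim} contains the hypotheses and a counting lemma. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives two examples. The facts we need about linear equations in the plane are collected in Appendix~\ref{app:plane}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and hypotheses}

Throughout, $n\ge2$ and $\Omega$ is bounded, smooth and connected. We let $E$ be the space of continuous functions on $\bar\Omega$ which vanish on $\partial\Omega$. The symbols $\|\cdot\|$, $\|\cdot\|_\alpha$ and $\|\cdot\|_n$ denote the norms of $C(\bar\Omega)$, $C^\alpha(\bar\Omega)$ and $L^n(\Omega)$. We write $A:M=\trace(AM)$, $u^\pm=\max\{\pm u,0\}$ and $F[u]=F(D^2u,Du,u,x)$. Given $0<\gamma\le\Gamma$, a symmetric matrix $A$ is called \emph{elliptic} if $\gamma I\le A\le\Gamma I$. The Pucci operators $\Pu^+(M)$ and $\Pu^-(M)$ are the supremum and the infimum of $-A:M$ over elliptic $A$.

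Our hypotheses on $F(M,p,z,x)$ are those of \cite{A2}, without concavity.
\begin{enumerate}
\item[(F1)] For each $R>0$ there are $C$ and $\nu\in(\frac12,1]$ such that, for $|p|,|z|\le R$ and $x,y\in\bar\Omega$,
\[
|F(M,p,z,x)-F(M,p,z,y)|\le C|x-y|^\nu(1+|M|).
\]
\item[(F2)] There are $\delta_0,\delta_1\ge0$ such that $F(M,p,z,x)-F(M',p',z',x)$ lies between the two numbers $\Pu^\pm(M-M')\pm\delta_1|p-p'|\pm\delta_0|z-z'|$.
\item[(F3)] $F(sM,sp,sz,x)=sF(M,p,z,x)$ for $s\ge0$.
\end{enumerate}
Concavity, when assumed, refers to the variables $(M,p,z)$. Nonlinear equations are understood in the viscosity sense. We use freely the Alexandrov--Bakelman--Pucci (ABP) inequality, the strong maximum principle, and the global Krylov--Safonov and Evans--Krylov estimates \cite{CC,GT}. We also use the basic properties of $\lambda_1^\pm$ from \cite{A1}.

\subsection{The solution operator}

\begin{lem}\label{lem:G}
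There is a positively homogeneous map $G:L^n(\Omega)\to E$ such that, for $g\in C(\Omega)\cap L^n(\Omega)$, the function $Gg$ is the unique solution in $E$ of $F[u]+\delta_0u=g$. For some $\alpha\in(0,1)$ and $C_0\ge1$,
\begin{equation}\label{eq:Glip}
\|Gg-Gg'\|_\alpha\le C_0\|g-g'\|_n .
\end{equation}
For each bounded $h\ge0$ which is not zero almost everywhere, there is $\omega_h\in E$, positive in $\Omega$, such that
\begin{equation}\label{eq:Gpos}
G(g+sh)-Gg\ge s\,\omega_h\quad\mbox{for all }g\in L^n(\Omega),\ s\ge0.
\end{equation}
\end{lem}

\begin{proof}
The operator $F+\delta_0$ is proper, so $Gg$ is defined for $g\in C(\bar\Omega)$. By \cite[Lemma 3.2]{A1}, the difference $w=Gg-Gg'$ satisfies
\[
\Lo^-w\le g-g'\le\Lo^+w,\qquad \Lo^\pm w:=\Pu^\pm(D^2w)\pm\delta_1|Dw|\pm2\delta_0w^\pm .
\]
The ABP and H\"older estimates give \eqref{eq:Glip}. So $G$ extends to $L^n(\Omega)$, and the stability of viscosity solutions identifies the extension on $C(\Omega)\cap L^n(\Omega)$. Let $\omega_h\in E\cap W^{2,n}(\Omega)$ solve the convex equation $\Lo^+\omega_h=h$ (see \cite{Wi}). It is positive by the strong maximum principle. Inequality \eqref{eq:Gpos} follows by comparison for continuous $g$ and $h$, and then by approximation.
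\end{proof}

Thus $(\lambda,u)$ satisfies the eigenvalue equation for $F+V$ if and only if
\begin{equation}\label{eq:fixed}
u=G(Wu),\qquad W:=\delta_0+\lambda-V.
\end{equation}
If $W\le0$, the maximum principle forces $u=0$. Hence the eigenvalues are bounded below, and by \eqref{eq:Glip} the eigenpairs with $\lambda\le\Lambda$ form a compact subset of $\R\times E$.

\subsection{A counting lemma}

Let $Z$ be a relatively closed subset of $Q\times\R\times(E\setminus\{0\})$, with points $z=(t,\lambda,u)$. Assume that $Z$ is invariant under the dilations $u\mapsto ru$, $r>0$, and that each set
\[
Z_{t,\Lambda}=\{(t,\lambda,u)\in Z:\ \lambda\le\Lambda,\ \|u\|=1\}
\]
is compact. Let $z\mapsto q_z$ be a continuous map from $Z$ to $C(\bar\Omega)$ such that the zero set $\Sigma_z=\{x\in\Omega:q_z(x)=0\}$ is unchanged by dilations.

We say that $z_j\to z$ \emph{finely} if $z_j\to z$ and $|\Sigma_{z_j}\triangle\Sigma_z|\to0$. This defines a separable metrizable topology on $Z$. Finely open sets are Borel, since $z\mapsto1_{\Sigma_z}\in L^1(\Omega)$ is the pointwise limit of the continuous maps $(1-j|q_z|)^+$. The exceptional sets which appear below are continuous images of Borel sets, so they are measurable, and we apply Fubini's theorem to them without comment.

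A \emph{$d$-slice} of a set $\U\subseteq Z$ is obtained by fixing the tail $(t_k)_{k>d}$. We regard it as a subset of the Banach space $\R^d\times\R\times E$.

\begin{lem}\label{lem:count}
Suppose that each $z_0\in Z$ has a fine neighborhood $\U$ and an integer $d$ with the following property: every $d$-slice of $\U$ is a Lipschitz image of a bounded set $\mathcal A\subseteq\R^{d+1}$, and $|\mathcal A|=0$ in case $|\Sigma_{z_0}|>0$. Then for almost every $t$, all the sets $Z_{t,\Lambda}$ are finite, and $|\Sigma_z|=0$ at each of their points.
\end{lem}

\begin{proof}
Fix $z_0=(t^0,\lambda_0,u_0)$ and a slice of $\U$. Composing its parametrization with $z\mapsto(t_1,\ldots,t_d,\|u\|)$ gives a Lipschitz map $\mathcal A\to\R^{d+1}$. By the area formula, almost every point has finitely many preimages under this map, and none if $|\mathcal A|=0$.

Choose $\delta>0$ and a finely open set $\U'\ni z_0$ such that $(t,\lambda,ru/\|u\|)\in\U$ whenever $(t,\lambda,u)\in\U'$ and $|r-\|u_0\||<\delta$. By Fubini's theorem, for almost every $t$ the set $\U'$ meets only finitely many dilation orbits lying over $t$, and none if $|\Sigma_{z_0}|>0$.

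Each of the sets $\{|\Sigma_z|>0\}$ and $\{|\Sigma_z|=0\}$ is covered by countably many such $\U'$ centered at its own points. Let $t$ lie outside all of the corresponding null sets. Then $|\Sigma_z|=0$ on $Z_{t,\Lambda}$, so the fine topology agrees with the usual one on this compact set. It is therefore covered by finitely many of the sets $\U'$, and so it is finite.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:discrete}}

We begin by choosing the feedback.

\begin{lem}\label{lem:feedback}
Let $W_0\in C(\bar\Omega)$, $u_0\in E$, $\Sigma=\{x\in\Omega:u_0(x)=0\}$ and $\ep>0$. There are $d\in\N$, $\delta>0$ and a bounded linear map $\pi:E\to\R^d$ such that $\Pi w:=\sum_{k\le d}\pi_k(w)\psi_k$ satisfies
\begin{equation}\label{eq:feedback}
\|Ww-u\,\Pi w\|_n\le\ep\|w\|_\alpha
\end{equation}
whenever $\|W-W_0\|+\|u-u_0\|\le\delta$, $w\in E\cap C^\alpha(\bar\Omega)$ and $|\Sigma\cap\{w\ne0\}|\le\delta$.
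\end{lem}

\begin{proof}
Partition $\Omega\setminus\Sigma$ into finitely many Borel sets $S_i$ of small diameter, and pick $x_i\in S_i$. The products $u_0\psi$, with $\psi$ in the span of the $\psi_k$, are dense in $L^n(\Omega\setminus\Sigma)$. Choose $\psi^i$ in this span with $u_0\psi^i$ close to $W_01_{S_i}$, and put $\Pi w=\sum_iw(x_i)\psi^i$. In this way we can arrange that
\[
\|W_0w1_{\Omega\setminus\Sigma}-u_0\Pi w\|_n\le\tfrac\ep2\|w\|_\alpha .
\]
The rest of $Ww-u\Pi w$ is $(W-W_0)w+W_0w1_\Sigma+(u_0-u)\Pi w$. Its $L^n$ norm is at most $C(\delta+\delta^{1/n})\|w\|$, so it suffices to take $\delta$ small.
\end{proof}

Let $Z$ be the set of $(t,\lambda,u)$ with $u\ne0$ which satisfy \eqref{eq:fixed} for $V=V_t$, and let $q_z=u$. We verify the hypothesis of Lemma~\ref{lem:count} at a point $z_0=(t^0,\lambda_0,u_0)$.

Apply Lemma~\ref{lem:feedback} with $W_0=\delta_0+\lambda_0-V_{t^0}$ and some $\ep\le1/(4C_0)$. To $z\in Z$ we associate the function
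\begin{equation}\label{eq:Y}
Y:=W+\Pi u=\delta_0+\lambda-V_y,\qquad\mbox{where}\quad y_k=\begin{cases}t_k-\pi_k(u),&k\le d,\\ t_k,&k>d.\end{cases}
\end{equation}
Let $z,z'$ belong to a small finely open neighborhood $\U$ of $z_0$, and put $w=u-u'$. Both $u$ and $u'$ vanish on all of $\Sigma_{z_0}$ except for a set of measure at most $\delta$. Since
\[
Wu-W'u'=(Y-Y')u'+(Ww-u'\Pi w),
\]
inequality \eqref{eq:feedback} gives
\begin{equation}\label{eq:diff}
\|Wu-W'u'-(Y-Y')u'\|_n\le\ep\|w\|_\alpha .
\end{equation}
Combining this with \eqref{eq:Glip}, we obtain
\begin{equation}\label{eq:graph}
\|u-u'\|_\alpha\le2C_0\|(Y-Y')u'\|_n .
\end{equation}
Consequently, on a $d$-slice of $\U$, the function $u$ and the numbers $t_k=y_k+\pi_k(u)$ are Lipschitz functions of $(y_1,\ldots,y_d,\lambda)$. The latter point ranges over a bounded set $\mathcal A\subseteq\R^{d+1}$.

\medskip

It remains to arrange that $|\mathcal A|=0$ when $|\Sigma_{z_0}|>0$. Let $h=|u_0|$. There are $c>0$ and a set $\Sigma'\subseteq\Sigma_{z_0}$ of positive measure on which $\omega_h\ge c$. Put $C_1=1+2C_0(\|h\|_n+1)$, and take $\ep$ above so small that $\ep<\|h\|_n$ and $C_0C_1\ep<c$. Choose $\psi$ in the span of the $\psi_k$ with $\|\psi u_0-h\|_n<\ep$. Increasing $d$ and setting the new $\pi_k$ equal to zero, we may write $\psi=\sum_{k\le d}\theta_k\psi_k$ with $\theta\ne0$. Shrink $\U$ so that
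\[
\|\psi u-h\|_n<\ep\quad\mbox{and}\quad|\Sigma'\setminus\Sigma_z|<\tfrac12|\Sigma'|\qquad\mbox{for all }z\in\U.
\]

Suppose that $z,z'\in\U$ and $Y-Y'=s\psi$ with $s>0$. By \eqref{eq:diff} and \eqref{eq:graph},
\[
\|Wu-W'u'-sh\|_n\le C_1\ep s .
\]
Hence \eqref{eq:Glip} and \eqref{eq:Gpos} imply
\[
u-u'\ge G(W'u'+sh)-G(W'u')-C_0C_1\ep s\ge s(\omega_h-C_0C_1\ep)>0\quad\mbox{on }\Sigma'.
\]
This is impossible, because $u$ and $u'$ have a common zero in $\Sigma'$. Therefore every line in the direction $(\theta,0)$ meets $\mathcal A$ at most once, and $|\mathcal A|=0$. The theorem now follows from Lemma~\ref{lem:count}. \qed

\subsection{Proof of Theorem \ref{thm:fredholm}}

We first show that, generically, $G$ can be linearized at every eigenpair, and that the linearized eigenvalue is algebraically simple.

\begin{prop}\label{prop:simple}
For almost every $t$, the following holds at each eigenpair $(\lambda,\varphi)$ of $F+V_t$. The map $G:L^n(\Omega)\to E$ has a linear G\^ateaux derivative $K$ at $W\varphi$, and the only solutions $(\mu,w)\in\R\times E$ of
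\begin{equation}\label{eq:kernel}
w=K(Ww+\mu\varphi)
\end{equation}
are the multiples of $(0,\varphi)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:discrete} and separability, we need only consider eigenfunctions which are nonzero almost everywhere and which lie near a fixed $z_0\in Z$ with $\|u_0\|=1$ and $|\Sigma_{z_0}|=0$. Take $\Pi$ from Lemma~\ref{lem:feedback} with $\ep=1/(4C_0)$. There is now no restriction on the support of $w$ in \eqref{eq:feedback}. So for $Y\in C(\bar\Omega)$ near $W_0+\Pi u_0$, the map $u\mapsto G((Y-\Pi u)u)$ is a contraction of a small ball about $u_0$ in $E\cap C^\alpha(\bar\Omega)$. Its fixed point $U(Y)$ satisfies \eqref{eq:graph}, and every point of $Z$ near $z_0$ has $u=U(Y)$, with $Y$ as in \eqref{eq:Y}.

Regard $U$ as a function of $(y,\lambda)$. For a fixed tail, consider the Lipschitz map
\[
\Theta(y_1,\ldots,y_d,\lambda)=\big(y_1+\pi_1(U),\ldots,y_d+\pi_d(U),\|U\|\big)\in\R^{d+1}.
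\]
Call $(y,\lambda)$ \emph{regular} if $\Theta$ has an invertible derivative there and $U$ is differentiable there with respect to $(y_1,\ldots,y_m,\lambda)$ for every $m$. The second condition holds almost everywhere, by Rademacher's theorem for maps into $L^2(\Omega)$. The difference quotients are bounded in $C^\alpha(\bar\Omega)$, so they converge uniformly as well. By the area formula, for almost every tail $\Theta$ maps the irregular points into a null set. Thus for almost every $t$ there is $r$ close to $1$ such that, for every eigenpair $(\lambda,\varphi)$ under consideration, the point $(t,\lambda,r\varphi)$ comes from a regular $(y,\lambda)$. By homogeneity it suffices to prove the proposition with $u=r\varphi$ in place of $\varphi$.

For $\psi$ in the span of $1,\psi_1,\psi_2,\ldots$, let $\dot U\psi$ be the derivative of $U$ in the direction $\psi$. The corresponding derivative of $(Y-\Pi U)U$ is
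\[
B\psi=\psi u+(W-u\Pi)\dot U\psi .
\]
By \eqref{eq:feedback} and \eqref{eq:graph}, $\|B\psi-\psi u\|_n\le\frac12\|\psi u\|_n$. The functions $\psi u$ are dense in $L^n(\Omega)$, so the map $\psi u\mapsto B\psi$ extends to an automorphism of $L^n(\Omega)$. Hence $B$ has dense range. Since $G$ is Lipschitz,
\[
G(Wu+sB\psi)=U(Y+s\psi)+o(s)=u+s\dot U\psi+o(s)\quad\mbox{as }s\to0 .
\]
So $G$ has a linear derivative along a dense subspace. By \eqref{eq:Glip} it has a G\^ateaux derivative $K$, with $\|Kg\|_\alpha\le C_0\|g\|_n$ and $KB=\dot U$.

Suppose that $w=K(Ww+\mu u)$, and set $\psi=\mu+\Pi w$. Then $w$ and $\dot U\psi$ both solve $v=K(\psi u+(W-u\Pi)v)$. This equation has only one solution, by \eqref{eq:feedback}, so $w=\dot U\psi$. Now $\psi$ is the variation of $Y$ produced by the vector $(-\pi w,\mu)\in\R^{d+1}$. Therefore this vector determines $(\mu,w)$, and the first $d$ components of its image under $D\Theta$ are $-\pi w+\pi\dot U\psi=0$. Since $D\Theta$ is invertible, the pairs $(\mu,w)$ form a space of dimension at most one. This space contains $(0,u)$, because $K(Wu)=u$ by homogeneity.
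\end{proof}

Fix $V=V_t$ for which Theorem~\ref{thm:discrete} and Proposition~\ref{prop:simple} hold. The degree in Theorem~\ref{thm:fredholm} is that of the map $u\mapsto u-G(Wu+f)$ on a large ball in $E$. If $\lambda$ is not an eigenvalue, then the usual rescaling argument bounds the solutions, locally uniformly in $\lambda$ and $f$. The degree is then a locally constant function $\chi(\lambda)$ which does not depend on $f$. When $W\le0$, the homotopy $u-G(\theta Wu)$, $0\le\theta\le1$, shows that $\chi(\lambda)=1$.

\medskip

\emph{Step 1: the adjoint eigenfunction and the sign.} Let $(\lambda,\varphi)$ be an eigenpair. Choose $b\in E^*$ with $b(\varphi)=\|b\|=1$, and decompose $v\in E$ as $v=r\varphi+w$ with $b(w)=0$. Define
\[
J_\mu(r\varphi+w)=rK\varphi+w-K((W+\mu)w).
\]
This is a compact perturbation of the identity, and $J_0$ is invertible by Proposition~\ref{prop:simple}. Let $\iota=\pm1$ be the degree of $J_0$, let $\ell=b\circ J_0^{-1}$, and define $\varphi^*\in L^{n/(n-1)}(\Omega)$ by
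\[
\int_\Omega g\varphi^*\,dx=\ell(Kg),\qquad g\in L^n(\Omega).
\]
Then $\int_\Omega\varphi\varphi^*\,dx=1$, and $\ell(v-K(Wv))=0$ for all $v\in E$. Put $a=\int_\Omega f\varphi^*\,dx$.

\medskip

\emph{Step 2: a local estimate.} Let $G_\theta=(1-\theta)G+\theta K$ for $0\le\theta\le1$. We claim that there is $\delta>0$ such that every solution $v=r\varphi+w$ of
\begin{equation}\label{eq:local}
v=G_\theta((W+\mu)v+sf),\qquad\|v-\varphi\|\le\delta,
\end{equation}
with $\mu$ and $s\ge0$ small, satisfies
\begin{equation}\label{eq:reduced}
\|w\|\le C(|\mu|+s)\quad\mbox{and}\quad\mu r+sa=o(|\mu|+s),
\end{equation}
uniformly in $\theta$.

Put $\tau=\|w\|+|\mu|+s$ and $g=Ww+\mu v+sf$, so that $w=G_\theta(rW\varphi+g)-G_\theta(rW\varphi)$. By \eqref{eq:Glip}, $\|w\|_\alpha\le C\tau$. Hence $g/(r\tau)$ lies in a fixed compact subset of $L^n(\Omega)$. The difference quotients of a Lipschitz map converge to its G\^ateaux derivative uniformly on compact sets of directions. Therefore $w=Kg+o(\tau)$, that is,
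\[
J_0w=K(\mu v+sf)+o(\tau).
\]
For small $\delta$ this gives the first part of \eqref{eq:reduced}. The second part follows upon applying $\ell$.

\medskip

\emph{Step 3: large solutions.} Suppose that $u_k$ solves \eqref{eq:DP} with parameter $\lambda+\mu_k$, where $\mu_k\to0$ and $s_k:=1/\|u_k\|\to0$. A subsequence of $s_ku_k$ converges to some $\varphi_j$ with $\lambda_j=\lambda$. By \eqref{eq:reduced}, $\mu_k/s_k\to-a_j\ne0$. Thus $\mu_ka_j<0$ for large $k$, and $-\mu_ku_k\to a_j\varphi_j$. This is the last assertion of (ii). It also shows that the solutions with parameter $\lambda$ are bounded, and hence form a compact set.

Conversely, let $a\ne0$, let $\mu$ be small with $\mu a<0$, and set $s=-\mu/a$. By \eqref{eq:reduced}, the solutions of \eqref{eq:local} tend to $\varphi$ as $\mu\to0$, uniformly in $\theta$. So the degree of \eqref{eq:local} on the ball $\|v-\varphi\|<\delta$ does not depend on $\theta$. For $\theta=1$ the equation reads
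\[
J_\mu(-\mu r\varphi+w)=sKf .
\]
Its unique solution tends to $\varphi$, since $b(J_0^{-1}Kf)=a$. The degree is therefore $\iota\sgn(-\mu)$. Taking $\theta=0$ and $u=v/s$ completes the proof of (ii).

\medskip

\emph{Step 4: the degree formula.} Let $\chi_0$ be the degree on a ball which contains all solutions with parameter $\lambda$. The degree on this ball is still $\chi_0$ for the parameter $\lambda+\mu$, if $\mu$ is small. By Step 3, all other solutions lie in the disjoint sets $\{u:\|s_ju-\varphi_j\|<\delta\}$, where $\lambda_j=\lambda$ and $s_j=-\mu/a_j>0$. Hence
\[
\chi(\lambda-)=\chi_0+\sum_{\lambda_j=\lambda,\ a_j>0}\iota_j,\qquad
\chi(\lambda+)=\chi_0-\sum_{\lambda_j=\lambda,\ a_j<0}\iota_j .
\]
At each eigenvalue some $f$ has all $a_j\neq0$, so $\chi$ jumps there by $-\sum_{\lambda_j=\lambda}\iota_j$. It follows that $\chi(\lambda-)=1-\sum_{\lambda_j<\lambda}\iota_j$, and we obtain \eqref{eq:degree}.

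\medskip

\emph{Step 5: concave operators.} If $F$ is concave, then $G$ is the inverse of the map $u\mapsto F[u]+\delta_0u$ from $E\cap W^{2,n}(\Omega)$ to $L^n(\Omega)$; see \cite{Wi}. For $\psi\in E\cap C^2(\bar\Omega)$, the quotients $(F[\varphi+s\psi]-F[\varphi])/s$ are uniformly bounded. As $s\searrow0$ they converge almost everywhere to a function $F'\psi$. Consequently
\begin{equation}\label{eq:Kinverse}
K(F'\psi+\delta_0\psi)=\psi .
\end{equation}
The function $h=-F'\psi-F'(-\psi)$ is nonnegative by concavity, and $Kh=0$. By \eqref{eq:Gpos}, $h=0$ almost everywhere. Apply this to a countable family of functions $\psi$ whose second order jets span the space of jets at every point of $\Omega$. A concave function with two-sided derivatives along a basis is differentiable. So $F$ is differentiable along $\varphi$ almost everywhere, and $F'$ is the linearization of $F$ about $\varphi$. Finally, apply $\ell$ to \eqref{eq:Kinverse} and use $\ell(\psi)=\int_\Omega W\psi\varphi^*\,dx$ to get \eqref{eq:adjoint}. \qed

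\subsection{Proof of Theorem \ref{thm:domain}}

Since $\Pu^+(M)=-\Pu^-(-M)$, we may take $F=\Pu^-$. Let $Z$ be the set of $z=(t,\lambda,v)$ such that $v\in E\setminus\{0\}$ and $v\circ\Phi_t^{-1}$ solves $F[u]=\lambda u$ in $\Phi_t(\Omega)$. Note that $\lambda>0$. For a diffeomorphism $\Phi$ put
\[
M(v,\Phi)=\big(D^2(v\circ\Phi^{-1})\big)\circ\Phi ,
\]
and let $q_z=\det M(v,\Phi_t)$. By the global $C^{2,\alpha}$ estimates, convergence in $Z$ implies convergence of $v$ in $C^2(\bar\Omega)$, so $q_z$ depends continuously on $z$.

We verify the hypothesis of Lemma~\ref{lem:count} at $z_0=(t^0,\lambda,u)$. After composing with $\Phi_{t^0}^{-1}$ we may assume that $\Phi_t=\mathrm{id}+\sum_k(t_k-t_k^0)X_k$. Write $\Sigma=\Sigma_{z_0}$ and $H=E\cap W^{2,2}(\Omega)$, and let $p>2$ be as in Appendix~\ref{app:plane}.

\medskip

\emph{Step 1: the linearized equation.} Suppose that $\Phi,\Phi'$ are close to the identity in $C^2$, that $v,v'\in E$ are bounded in $C^2$, and that $F(M(v,\Phi))=\lambda_1v$ and $F(M(v',\Phi'))=\lambda_2v'$ with $\lambda_1,\lambda_2$ near $\lambda$. We can write $F(M)-F(M')=-\tilde A:(M-M')$ with $\tilde A$ elliptic. So \eqref{eq:CZ} gives
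\begin{equation}\label{eq:W2p}
\|v-v'\|_{W^{2,p}}\le C\big(\|v-v'\|+\|\Phi-\Phi'\|_{C^2}+|\lambda_1-\lambda_2|\big).
\end{equation}
Apply this to $(u,\mathrm{id})$ and $(u\circ\Phi,\Phi)$, where $\Phi$ is the flow of a smooth field $\xi$ tangent to $\partial\Omega$. We find that $\xi\cdot Du\in W^{2,p}(\Omega)$. Near $\partial\Omega$, the equation expresses the double normal derivative of $u$ as a Lipschitz function of $u$ and the other second derivatives. Hence $u\in W^{3,p}(\Omega)$.

The function $F$ is smooth near invertible matrices. It equals $-\Gamma\trace M$ when $M\ge0$, and $-\gamma\trace M$ when $M\le0$. Define $A=-DF(D^2u)$ outside $\Sigma$. On $\Sigma$, define $A=\Gamma I$ where $D^2u\ge0$ and $A=\gamma I$ elsewhere. Let $\Lo=A:D^2+\lambda$, so that $\Lo u=0$.

By Lemma~\ref{lem:UC}(i), $u\ne0$ almost everywhere. Hence $D^2u$ has rank one almost everywhere on $\Sigma$. There is also a point $x_*\in\partial\Omega$ with $Du(x_*)\ne0$, since otherwise the extension of $u$ by zero would contradict the same lemma. Moreover, $\Lo u_i=0$ almost everywhere, where $u_i=\partial_iu$. Outside $\Sigma$ this is the chain rule. On $\Sigma$ it holds because the gradients of the Sobolev functions $\Gamma\Delta u+\lambda u$ and $\gamma\Delta u+\lambda u$ vanish almost everywhere on their zero sets.

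The derivative of $M$ at $(u,\mathrm{id})$ in the direction $(w,X)$ is
\[
\dot M(w,X)=D^2(w-X\cdot Du)+\sum_iX^iD^2u_i ,
\]
and therefore
\begin{equation}\label{eq:D}
\Dd(w,X):=A:\dot M(w,X)+\lambda w=\Lo(w-X\cdot Du).
\end{equation}

\medskip

\emph{Step 2: limits of secants.} Fix $d$. Suppose that $z_j\ne z_j'$ lie in a common $d$-slice, which may depend on $j$, and that both sequences converge finely to $z_0$. Let $\tau_j$ be the norm of $z_j-z_j'$ in $\R^d\times\R\times E$. By \eqref{eq:W2p}, a subsequence of $(z_j-z_j')/\tau_j$ converges to a unit vector $(\theta,\mu,w)$ with $w\in H$. With $X=\sum_{k\le d}\theta_kX_k$, we claim that
\begin{gather}
\Dd(w,X)+\mu u=0\quad\mbox{a.e. in }\Omega,\label{eq:T1}\\
\cof(D^2u):\dot M(w,X)=0\quad\mbox{a.e. in }\Sigma.\label{eq:T2}
\end{gather}
Indeed, the matrices $M_j,M_j'$ belonging to $z_j,z_j'$ converge uniformly to $D^2u$, and $(M_j-M_j')/\tau_j\rightharpoonup\dot M(w,X)$ weakly in $L^p$. Write $F(M_j)-F(M_j')=-A_j:(M_j-M_j')$ with $A_j$ elliptic. Outside $\Sigma$, the mean value theorem lets us take $A_j\to A$ pointwise. On $\Sigma$ we may take $A_j=A$ wherever $M_j$ and $M_j'$ are both singular and have the same sign as $D^2u$. By fine convergence, the rest of $\Sigma$ has measure tending to zero. Thus $A_j\to A$ in measure, which gives \eqref{eq:T1}. Equation \eqref{eq:T2} follows in the same way from
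\[
\tfrac12\cof(M_j+M_j'):(M_j-M_j')=\det M_j-\det M_j'=0\quad\mbox{on }\Sigma_{z_j}\cap\Sigma_{z_j'}.
\]

\medskip

\emph{Step 3: surjectivity.} Let $B\subset\Omega$ be a closed disc or the empty set. We claim that
\begin{equation}\label{eq:annih}
\begin{gathered}
\mbox{if }\zeta\in L^2(\Omega)\mbox{ is orthogonal to }\Dd(w,X)\mbox{ for all }w\in H\mbox{ and }X\in C^2(\bar\Omega;\R^2)\\
\mbox{which vanish near }B,\mbox{ then }\zeta=0\mbox{ in }\Omega\setminus B.
\end{gathered}
\end{equation}
Let $\psi$ be smooth and supported in a small disc $B_*$ about $x_*$. By approximation we may use the $W^{2,p}$ field $X=-\psi Du/|Du|^2$, for which $\Dd(0,X)=\Lo\psi$. Extend $\zeta$ by zero and $A$ by $\gamma I$. Then $\zeta$ solves the adjoint equation in the connected set $(\Omega\setminus B)\cup B_*$ and vanishes on an open subset. Lemma~\ref{lem:UC}(ii) proves the claim.

The operator $\Lo:H\to L^2(\Omega)$ is Fredholm of index zero, by \eqref{eq:CZ}. Taking $B=\emptyset$, we see that for all large $d$ the map $\Dd$ takes $H\times\mathrm{span}\{X_1,\ldots,X_d\}$ onto $L^2(\Omega)$. The solutions $(\theta,\mu,w)$ of \eqref{eq:T1} then form a space of dimension $d+1$.

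\medskip

\emph{Step 4: the case $|\Sigma|>0$.} We show that, for large $d$, some solution of \eqref{eq:T1} violates \eqref{eq:T2}. Suppose not. Let $B\subset\Omega$ be a closed disc, and let $\beta\in L^2(\Omega)$ vanish outside $B\cap\Sigma$. The functional $\int_\Omega\beta\cof(D^2u):\dot M(w,X)\,dx$ vanishes on the kernel of the surjection $\Dd$ on $H\times\mathrm{span}\{X_k\}$. So there is $\zeta\in L^2(\Omega)$ with
\[
\int_\Omega\beta\cof(D^2u):\dot M(w,X)\,dx=\int_\Omega\zeta\,\Dd(w,X)\,dx .
\]
By density this holds for all $X\in C^2(\bar\Omega;\R^2)$, and by \eqref{eq:annih} the function $\zeta$ is supported in $B$. Taking $X=0$, using a cutoff and varying $\beta$, we conclude that
\begin{equation}\label{eq:rigid}
\cof(D^2u):D^2w=0\ \mbox{ a.e. in }B\cap\Sigma,\quad\mbox{for every }W^{2,2}\mbox{ solution of }\Lo w=0\mbox{ near }B.
\end{equation}

Let $x_1$ be a density point of $\Sigma$ at which $D^2u$ has rank one. Near $x_1$, the matrix $A$ is a fixed multiple of $I$ on $\Sigma$. Choose a harmonic quadratic polynomial $P$ with $\cof(D^2u(x_1)):D^2P\ne0$. For small $\rho$, let $w_\rho$ solve
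\[
A(x_1+\rho x):D^2w_\rho+\lambda\rho^2w_\rho=0\ \mbox{ in }B_1,\qquad w_\rho=P\ \mbox{ on }\partial B_1 .
\]
By \eqref{eq:CZ}, $w_\rho\to P$ in $W^{2,2}(B_1)$ as $\rho\to0$. This contradicts \eqref{eq:rigid}.

\medskip

\emph{Step 5: conclusion.} For large $d$, the solutions of \eqref{eq:T1} and \eqref{eq:T2} form a space $T$ with $\dim T\le d+1$, and with $\dim T\le d$ if $|\Sigma|>0$. Choose a bounded linear map $R:\R^d\times\R\times E\to\R^{\dim T}$ which is injective on $T$. By Step 2, there are a fine neighborhood of $z_0$ and a constant $C$ such that $|z-z'|\le C|R(z-z')|$ on each of its $d$-slices. So each slice is a Lipschitz image of a bounded subset of $\R^{\dim T}\subseteq\R^{d+1}$, and Lemma~\ref{lem:count} applies. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

Replacing $F(M)$ by $-F(-M)$ if necessary, we assume that $\mu^\pm:=\lambda_1^\pm(F,B_1)$ satisfy $\mu^+<\mu^-$. We take $\delta_0=\delta_1=0$. The domain will be a corridor with many rooms attached. The eigenfunctions will all be close to the negative principal eigenfunction of the corridor, and each room will independently be in one of two states.

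We use the following form of the boundary H\"older estimate. Suppose that $|B_\rho(x)\setminus\Omega|\ge c_0|B_\rho|$ for all $x\in\partial\Omega$ and $\rho\le1$. If $u\in E$ and $F[u]=g$, then the extension of $u$ by zero satisfies
\begin{equation}\label{eq:holder}
|u(x)-u(y)|\le C|x-y|^\beta(\|u\|+\|g\|),
\end{equation}
where $C$ and $\beta>0$ depend only on $n,\gamma,\Gamma$ and $c_0$.

\medskip

\emph{Step 1: the domain.} Let $k\ge2$ and $m=k^n$. Divide $(0,k)^n$ into open unit cubes $Q_1,\ldots,Q_m$, and let $\Xi=\bigcup_j\partial Q_j$. Let $a\le1/8$. Choose smooth closed convex sets $C_j$ lying between the cubes concentric with $Q_j$ of sides $1-2a$ and $1-a$. Choose a smooth open convex set $C_*$ with $[0,k]^n\subset C_*\subset(-a,k+a)^n$. The corridor is the smooth connected domain $\Omega_0=C_*\setminus\bigcup_jC_j$, which contains $\Xi$. Fix $x_0\in\Xi$. Let $\lambda_0=\lambda_1^-(F,\Omega_0)$, and let $\varphi_0$ be the corresponding eigenfunction, normalized by $\varphi_0(x_0)=-1$ and extended by zero.

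Each point of $\Omega_0$ is within $2a\sqrt n$ of $\partial\Omega_0$, so \eqref{eq:holder} gives $1\le Ca^\beta(1+\lambda_0)$. Also, $\Omega_0$ contains a ball of radius $a/2$, so $\lambda_0\le4\mu^-/a^2$. Hence we can fix $a$, independently of $k$, so small that some $r\le1/8$ satisfies $\mu^+/r^2<\lambda_0<\mu^-/r^2$. The room $R_j$ is the open ball of radius $r$ concentric with $Q_j$.

We form $\Omega_\ep$ from $\Omega_0\cup\bigcup_jR_j$ by drilling a straight channel of radius $\ep$ through each wall $C_j\setminus R_j$ and rounding the edges at scale $\ep$. The domains $\Omega_\ep$ are smooth and connected, each $Q_j\cap\Omega_\ep$ is connected, and \eqref{eq:holder} holds uniformly in $\ep$. From now on $E$ and $G$ refer to $\Omega_\ep$.

By the ABP inequality there is $\kappa>0$ such that $F-(\lambda_0+1)$ satisfies the maximum principle in every open subset of $C_*$ of measure less than $\kappa$. Fix $\delta\in(0,1)$ so small that
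\[
\frac{\mu^+}{r^2}<\lambda_0-\delta,\qquad\lambda_0+\delta<\frac{\mu^-}{r^2},\qquad\varphi_0<-\delta\ \mbox{ on }\Xi,\qquad|\Omega_0\cap\{\varphi_0\ge-\delta\}|<\kappa,
\]
and let $\Oo=\{(u,\lambda)\in E\times\R:\|u-\varphi_0\|<\delta,\ |\lambda-\lambda_0|<\delta\}$. We identify $\sigma\in[0,1]^m$ with the function equal to $\sigma_j$ on $Q_j$ and to zero elsewhere, and define
\[
\Psi_\sigma(u,\lambda)=\big(u-G(\lambda\sigma u^+-\lambda u^-),\ u(x_0)+1\big).
\]
This is a compact perturbation of the identity on $E\times\R$. On $\bar\Oo$ the function $\sigma u^+$ is continuous, because $u<0$ on $\Xi$. For $J\subseteq\{1,\ldots,m\}$ we write $\Psi_J$ when $\sigma$ is the indicator of $J$.

\medskip

\emph{Step 2: for small $\ep$, no $\Psi_J$ vanishes on $\partial\Oo$, and $\deg(\Psi_J,\Oo)=0$ if $J\ne\emptyset$.} If $J\neq\emptyset$, let $h\ge0$ be a nonzero continuous function supported in one room $R_j$ with $j\in J$. If $J=\emptyset$, let $h=0$. With $\sigma$ the indicator of $J$, consider solutions in $\bar\Oo$ of
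\[
F[u]=\lambda\sigma u^+-\lambda u^-+\tau h,\qquad u(x_0)=-1,\qquad0\le\tau\le1,
\]
along a sequence $\ep\to0$. By \eqref{eq:holder}, a subsequence converges uniformly. The limit $(u,\lambda,\tau)$ solves the same equation in $\Omega_0$ and in each room, with zero boundary values.

In a room we have $u\ge0$, because $\lambda<\lambda_1^-(F,R_j)$. If $j\notin J$, then $F[u]=0$ and so $u=0$ in $R_j$. If $j\in J$, then $F[u]=\lambda u+\tau h$ in $R_j$. Since $\lambda>\lambda_1^+(F,R_j)$, the function $u$ cannot be positive there. By the strong maximum principle, $u=0$ and $\tau h=0$. In $\Omega_0$, the set $\{u>0\}$ has measure less than $\kappa$, so it is empty. Thus $(u,\lambda)=(\varphi_0,\lambda_0)$.

It follows that for small $\ep$ there are no solutions on $\partial\Oo$, and that if $J\ne\emptyset$ there are none in $\Oo$ with $\tau=1$. This proves the assertion.

\medskip

\emph{Step 3: for small $\ep$, $\deg(\Psi_\emptyset,\Oo)=\pm1$.} For $0\le s\le1$ consider the problem
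\[
F[u]=-\lambda\big((1-s)u^-+s\big),\qquad u(x_0)=-1,
\]
in all of $E\times\R$. By the maximum principle, every solution has $\lambda>0$ and $u<0$. If $s\le\frac12$, then $\lambda\le2\lambda_1^-(F,\Omega_\ep)$. If $s\ge\frac12$, then $u\le\frac\lambda2G(-1)$, which also bounds $\lambda$. The norm $\|u\|$ is bounded too. Otherwise a limit of $u/\|u\|$ would be a nonzero, nonpositive subsolution vanishing at $x_0$, contrary to the strong maximum principle.

For $s=1$ there is exactly one solution, near which the problem is affine and invertible. So $\Psi_\emptyset$ has degree $\pm1$ on large balls. Its only zero is the negative principal eigenpair of $\Omega_\ep$, with the normalization $u(x_0)=-1$. This eigenvalue is at most $\lambda_0<\lambda_1^-(F,R_j)$. Hence, as $\ep\to0$, any uniform limit of the eigenfunctions of norm one vanishes in the rooms, and so is a positive multiple of $\varphi_0$. The zero therefore lies in $\Oo$ for small $\ep$.

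\medskip

\emph{Step 4: patterns.} Fix a small $\ep$. Let $\mathcal Z$ be the compact set of points of $\bar\Oo$ at which some $\Psi_\sigma$ vanishes. The \emph{pattern} of $(u,\lambda)\in\mathcal Z$ is the set $S$ of those $j$ for which $u$ is positive somewhere in $Q_j$. Since $u<0$ on $\Xi$, the maximum principle shows that $u\le0$ outside the cubes, and that $j\notin S$ if $\sigma_j=0$.

The pattern is locally constant on $\mathcal Z$. Indeed, the condition $j\in S$ is clearly open. If $j\notin S$, then $u<0$ in $Q_j\cap\Omega_\ep$ by the strong maximum principle. For nearby $(u',\lambda')\in\mathcal Z$ the set $Q_j\cap\{u'>0\}$ then has measure less than $\kappa$, so it is empty.

Choose neighborhoods, with disjoint closures, of the parts of $\mathcal Z$ with the various patterns $S$. Let $\Oo_S$ be their intersections with $\Oo$. The zeros of $\Psi_\sigma$ with pattern $S$ are the same for all $\sigma$ which equal $1$ on $S$, and by Step 2 they avoid $\partial\Oo$. By homotopy invariance, $\chi_S=\deg(\Psi_J,\Oo_S)$ is the same for all $J\supseteq S$. Steps 2 and 3 give
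\[
\chi_\emptyset=\pm1,\qquad\sum_{S\subseteq J}\chi_S=0\quad\mbox{for every }J\ne\emptyset .
\]
By induction, $\chi_S=(-1)^{|S|}\chi_\emptyset\ne0$ for every $S$.

Now take $\sigma=(1,\ldots,1)$. If $\|V\|$ is small enough, then by the stability of the degree the problem
\[
F[u]=(\lambda-V)(\sigma u^+-u^-),\qquad u(x_0)=-1,
\]
has a solution in each of the $2^m$ disjoint sets $\Oo_S$. As before, $u\le0$ outside the cubes, so $F[u]+Vu=\lambda u$. This gives $2^{k^n}$ distinct eigenpairs with eigenvalues at most $C:=1+4\mu^-/a^2$. On the domain $k^{-1}\Omega_\ep\subseteq(-1,2)^n$ the eigenvalues are at most $Ck^2$. The theorem follows by taking $k$ to be the integer part of $(\Lambda/C)^{1/2}$. \qed

\section{Examples}\label{sec:examples}

We first show that the exceptional set in Theorem~\ref{thm:discrete} cannot be removed, even for concave operators close to the Laplacian.

\begin{exam}\label{exam:interval}
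Let $\Omega$ be the unit ball in $\R^n$, $n\ge3$. Let $\phi_i=x_iJ(|x|)$, $i=1,2,3$, be eigenfunctions of $-\Delta$ for its second eigenvalue $\lambda_2$. Here $J>0$ on $[0,1)$ and $J$ has a simple zero at $1$. So the second order jets of $\phi_1,\phi_2,\phi_3$ are linearly independent at every point of $\bar\Omega$. Hence there are linear functions $a_i$ of $(M,p,z)$, with coefficients smooth in $x$, such that $a_i[\phi_j]=\delta_{ij}$.

Write $(a_1,a_2)=\rho(\cos\theta,\sin\theta)$, and put $u_\theta=\phi_1\cos\theta+\phi_2\sin\theta+\phi_3$. Define
\[
F(M,p,z,x)=-\trace M+\ep\big(\rho\,u_\theta(x)\cos\theta+C(a_3-\rho)\big).
\]
A function $\rho\,h(\theta)$ is concave in $(a_1,a_2)$ if $h+h''\le0$. So $F$ is concave when $C$ is large. For small $\ep$ it satisfies (F1)--(F3). Along $u_\theta$ we have $\rho=a_3=1$, and therefore
\[
F[u_\theta]=(\lambda_2+\ep\cos\theta)\,u_\theta .
\]
Every number in $[\lambda_2-\ep,\lambda_2+\ep]$ is an eigenvalue of $F$.
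\end{exam}

Finally, we identify the first adjoint eigenfunction with the one found in \cite{A2}.

\begin{exam}\label{exam:first}
Let $F$ be concave, let $V$ be as in Theorem~\ref{thm:fredholm}, and suppose that $\lambda_1^+<\lambda_1^-$ for $F+V$. Then $(\lambda_1^+,\varphi_1^+)$ is the only eigenpair with the lowest eigenvalue. Let $\varphi^*$ be its adjoint eigenfunction. According to \cite{A2}, the minimizing measures in the Donsker--Varadhan formula have the form $d\mu=\varphi_1^+\varphi_\mu^*\,dx$, and for $f\ge0$ the solutions $u_\lambda$ of \eqref{eq:DP} satisfy
\[
\lim_{\lambda\nearrow\lambda_1^+}(\lambda_1^+-\lambda)\|u_\lambda\|=\max_\mu\int_\Omega f\varphi_\mu^*\,dx .
\]
By Theorem~\ref{thm:fredholm}(ii), the limit equals $\int_\Omega f\varphi^*\,dx$ for a dense set of $f\ge0$. Thus $\varphi_\mu^*\le\varphi^*$, and the two normalizations force equality. So the minimizing measure is unique, and it is $\varphi_1^+\varphi^*\,dx$. If $\int_\Omega f\varphi^*\,dx<0$, then both sums in \eqref{eq:degree} are empty at $\lambda=\lambda_1^+$, and we recover the sufficient condition of \cite{A2}.
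\end{exam}

\appendix

\section{Linear equations in the plane}\label{app:plane}

Let $A$ be a measurable field of elliptic matrices on a smooth bounded domain $\Omega\subseteq\R^2$. We use the following classical result; see \cite{Cam} and \cite{AIM}. There is $p>2$, depending only on $\Gamma/\gamma$, such that for $q\in\{2,p\}$ the operator $A:D^2$ is an isomorphism from $E\cap W^{2,q}(\Omega)$ onto $L^q(\Omega)$, and
\begin{equation}\label{eq:CZ}
\|w\|_{W^{2,q}(\Omega)}\le C(\Omega,\gamma,\Gamma)\,\|A:D^2w\|_{L^q(\Omega)} .
\end{equation}

Part (i) of the next lemma goes back to Bers and Nirenberg. We include a proof because we also need the adjoint statement.

\begin{lem}\label{lem:UC}
Let $\Lo=A:D^2+\lambda$ on a connected open set $\Omega'\subseteq\R^2$, with $A$ measurable and elliptic.
\begin{enumerate}
\item[(i)] If $u\in W^{2,p}_{\mathrm{loc}}(\Omega')$ solves $\Lo u=0$ and vanishes on a set of positive measure, then $u=0$.
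\item[(ii)] If $\zeta\in L^2_{\mathrm{loc}}(\Omega')$ vanishes on a nonempty open set and $\int\zeta\Lo\psi\,dx=0$ for all $\psi\in C_c^\infty(\Omega')$, then $\zeta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By connectedness it suffices to argue in a small neighborhood of each point. After rescaling, $\lambda$ is small. Then \eqref{eq:CZ} provides $W^{2,p}$ solutions $m_0,m_1,m_2$ of $\Lo m=0$ in the unit disc which are close in $C^1$ to $1,x_1,x_2$. The map $y=(m_1/m_0,m_2/m_0)$ is a diffeomorphism of class $C^1\cap W^{2,p}$, and
\[
\Lo(m_0\,\psi\circ y)=m_0\,(\tilde A:D^2\psi)\circ y,\qquad\tilde A\circ y=Dy\,A\,Dy^T .
\]
Changing variables, and replacing $u$ by $u/m_0$ and $\zeta$ by $m_0\zeta/\det Dy$, we reduce to the case in which $\lambda=0$ and $\Omega'$ is a disc. We use the fact that a nonconstant quasiregular map has isolated zeros \cite{AIM}.

(i) The equation implies $|D^2u|^2\le-C\det D^2u$, so $(u_1,-u_2)$ is quasiregular. It vanishes almost everywhere on $\{u=0\}$, and hence everywhere. Thus $u=0$.

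(ii) The equation $\partial_i\partial_j(a^{ij}\zeta)=0$ is the Saint-Venant compatibility condition for the symmetric field $\zeta\cof A$. So there is $\Phi\in W^{1,2}_{\mathrm{loc}}(\Omega';\R^2)$ with
\[
D\Phi=\zeta\cof A+\omega\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
for some function $\omega$. On a disc where $\zeta=0$, the map $\Phi$ is an infinitesimal rigid motion. Subtracting it, we may assume that $\Phi=0$ there. Since $\det D\Phi=\zeta^2\det A+\omega^2\ge c|D\Phi|^2$, the map $\Phi$ is quasiregular. Hence $\Phi=0$ and $\zeta=0$.
\end{proof}

\end{document}
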